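\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Short Cycles In Unbalanced Bipartite Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a bipartite digraph with vertex classes $A$ and $B$, in which every
vertex of $A$ has outdegree at least $\beta|B|>0$ and every vertex of $B$ has
outdegree at least $\alpha|A|>0$. Seymour and Spirkl conjectured that $G$ has a
cycle of length at most $2k$ whenever $k\alpha+\beta>1$. We prove this for all
$\beta\ge 25k^{-3/2}$. The bound $k\alpha+\beta>1$ is best possible. The remaining
range of $\beta$, which contains the Caccetta--H\"aggkvist conjecture, is left open.
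As a tool, we show that every digraph on $n$ vertices with minimum outdegree $d$
has a cycle of length at most $\lceil n/d\rceil+5$. This improves the additive
constant $73$ obtained by Shen.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Girth}

Our digraphs are finite and non-empty. They have no loops or parallel edges, but
cycles of length two are permitted. The \emph{girth} $g(G)$ of a digraph $G$ is the
length of a shortest directed cycle in $G$. The following conjecture dates from 1978.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{con:CH}
If $G$ is a digraph on $n$ vertices with $\delta^+(G)\ge d\ge1$, then
$g(G)\le\lceil n/d\rceil$.
\end{conjecture}

Chv\'atal and Szemer\'edi~\cite{CS} proved that $g(G)\le 2n/(d+1)$, and also that the
conjecture holds up to an additive error of $2500$. Nishimura~\cite{Nishimura}
lowered this error to $304$, and Shen~\cite{Shen} lowered it to $73$.

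Approximate results of this kind can have exact consequences. Kelly, K\"uhn and
Osthus~\cite{KKO} used them in their study of the minimum semidegree which forces a
cycle of given length in an oriented graph. That problem was later solved for all
lengths $\ell\ge4$ by Grzesik and Volec~\cite{GV} (see~\cite{GJK} for the outdegree
version). Here we apply the same approach to a question about the girth of bipartite
digraphs.

\subsection{Bipartite digraphs}

Let $\alpha,\beta>0$. A bipartite digraph with non-empty vertex classes $A$ and $B$
is \emph{$(\alpha,\beta)$-compliant} if every vertex of $A$ has at least $\beta|B|$
outneighbours and every vertex of $B$ has at least $\alpha|A|$ outneighbours.

\begin{conjecture}[Seymour and Spirkl~\cite{SS}]\label{con:SS}
Let $k\ge1$ be an integer and let $\alpha,\beta>0$ satisfy $k\alpha+\beta>1$. Then
every $(\alpha,\beta)$-compliant digraph contains a cycle of length at most~$2k$.
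\end{conjecture}

The following example from~\cite{SS} shows that the bound would be best possible.
Let $t\ge1$ and $N:=kt+1$. Take $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$.
Send an edge from $a_i$ to $b_i$ and from $b_i$ to each of $a_{i+1},\dots,a_{i+t}$,
with indices modulo~$N$. Two consecutive steps increase the index by at least $1$
and at most $t$, so no cycle has length at most $2k$. This digraph is
$(\alpha,\beta)$-compliant for
\begin{equation}\label{eq:example}
\alpha=\frac{t}{kt+1},\qquad \beta=\frac1{kt+1},
\end{equation}
and these values satisfy $k\alpha+\beta=1$.

Seymour and Spirkl proved Conjecture~\ref{con:SS} for $k\le2$. They also proved the
balanced case $\alpha=\beta$ for $k=3,4,6$ and for $k\ge224\,539$. For $k=3,4$ they
showed that $\alpha+\beta>2/(k+1)$ suffices. When $k\ge3$, these results reach the
line $k\alpha+\beta=1$ only at the point with $\alpha=\beta$. Our main result proves
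the conjecture, with no error term, along almost all of this line when $k$ is large.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer and let $\alpha,\beta>0$ satisfy $k\alpha+\beta>1$ and
$\beta\ge25k^{-3/2}$. Then every $(\alpha,\beta)$-compliant digraph contains a cycle
of length at most~$2k$.
\end{theorem}

By symmetry, it is enough to consider Conjecture~\ref{con:SS} for $\alpha\ge\beta$.
This corresponds to the part of the line $k\alpha+\beta=1$ with
$0<\beta\le1/(k+1)$. Theorem~\ref{thm:main} covers all of this segment apart from a
proportion $25(k+1)k^{-3/2}$, which is less than~$1$ for $k\ge630$ and tends to
zero. The theorem is sharp at each point~\eqref{eq:example} with
$kt+1\le k^{3/2}/25$. In particular, this includes any fixed ratio
$\alpha/\beta=t$ once $k$ is large. It also extends the result of~\cite{SS} for
$k=3,4$ to all large~$k$, with no lower bound on $\alpha$ or~$\beta$.

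\begin{corollary}\label{cor:sum}
Let $k\ge700$ and let $\alpha,\beta>0$ satisfy $\alpha+\beta>2/(k+1)$. Then every
$(\alpha,\beta)$-compliant digraph contains a cycle of length at most~$2k$.
\end{corollary}

We do not prove Conjecture~\ref{con:SS} in full: the range $\beta<25k^{-3/2}$ remains
open. As observed in~\cite{SS}, a complete proof would imply
Conjecture~\ref{con:CH}. Indeed, splitting each vertex of a digraph on $n$ vertices
with minimum outdegree $d$ into an edge doubles the girth and yields a
$(d/n,1/n)$-compliant digraph.

\subsection{The additive error for general digraphs}

The proof of Theorem~\ref{thm:main} needs an approximate form of
Conjecture~\ref{con:CH}. Shen's theorem would suffice if $25$ were replaced by a
larger constant. We use the following stronger result instead, which holds for all
$n$ and~$d$.

\begin{theorem}\label{thm:five}
If $G$ is a digraph on $n$ vertices with $\delta^+(G)\ge d\ge1$, then
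$n>(g(G)-6)d$. In particular, $G$ contains a cycle of length at most
$\lceil n/d\rceil+5$.
\end{theorem}

As far as we know, the best constant in the literature is still Shen's $73$ (see
e.g.~the recent account in~\cite{HLLX}).

\subsection{Growing balls}

Both proofs are based on the idea behind the diameter bounds
in~\cite[Section~4]{KKO}. There, an approximate form of Conjecture~\ref{con:CH} is
applied inside the ball around a vertex. Some vertex then has few outneighbours in
the ball, so the ball keeps growing, and eventually an out-ball and an in-ball must
meet. We need to know the rate of growth very precisely. So we apply the approximate
result to an auxiliary digraph, in which the ball is partly contracted or its last
layers are given extra weight. The contraction is a form of the one used by Chv\'atal
and Szemer\'edi~\cite{CS}.

Seymour and Spirkl~\cite{SS} grow balls as well, and we adapt two of their ideas. The
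first is the double counting in Lemma~\ref{lem:count}. The second is that slow growth
forces uneven indegrees, which can be exploited by convexity. The new step is to
account for every slow layer separately. If $|A|=|B|=n$, then a slow layer costs only
$O(n/k^2)$ vertices. It also produces its own set of $\Omega(k\beta n)$ vertices of
small indegree, which gains us $\Omega(k\beta^2n)$ in the final count. The exponent
$3/2$ comes from comparing these two quantities.

\section{Notation}

Paths, walks and cycles are always directed, and the length of a walk is its number
of edges. We often use that a closed walk of length $\ell\ge1$ contains a cycle of
length at most~$\ell$. The outneighbourhood of a vertex $x$ is $N^+(x)$ and its
outdegree is $d^+(x)$. We define $N^-(x)$ and $d^-(x)$ analogously, and add a
subscript when the digraph needs to be specified. The minimum outdegree of $G$ is
$\delta^+(G)$. For vertex sets $X$ and $Y$, we put $N^+(X):=\bigcup_{x\in X}N^+(x)$
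and write $e(X,Y)$ for the number of edges from $X$ to~$Y$.

The length of a shortest path from $x$ to $y$ is $\dist(x,y)$. The \emph{out-ball}
$R_t^+(x)$ consists of all $y$ with $1\le\dist(x,y)\le t$. The \emph{in-ball}
$R^-_t(x)$ consists of all $y$ with $1\le\dist(y,x)\le t$. So neither contains~$x$.

A \emph{blow-up} of a digraph is obtained by replacing each vertex by a non-empty
independent set and each edge by all edges from the first set to the second. This
does not change the girth.

Suppose that $G$ is bipartite with classes $A$ and $B$ and has no $2$-cycle. Then
$G_A$ denotes the digraph on $A$ in which $uu'$ is an edge if $G$ contains a path of
length two from $u$ to~$u'$. We define $G_B$ in the same way. If $g(G)>2k$, then both
$G_A$ and $G_B$ have girth at least $k+1$.

\section{Proof of Theorem~\ref{thm:five}}

We will use the following result of Aharoni, Berger, Chudnovsky, Guo and Zerbib.

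\begin{theorem}[\cite{ABCGZ}]\label{thm:nonuniform}
If every vertex of a digraph $H$ has positive outdegree, then
\[
g(H)\le2\sum_{x\in V(H)}\frac1{d^+(x)+1}.
\]
\end{theorem}

The first lemma allows us to remove an in-ball without losing much girth.

\begin{lemma}\label{lem:contract}
Let $r\ge1$, let $H$ be a digraph with $g(H)\ge g>r+2$ and let $x\in V(H)$. Then there
is a digraph $H'$ on $V(H)\sm R^-_r(x)$ such that $g(H')\ge g-r-1$ and
$d^+_{H'}(u)\ge\min\{d^+_H(u),d^+_H(x)\}$ for all $u\in V(H')$.
\end{lemma}

\begin{proof}
Put $T:=R_r^-(x)$. Since $g>r+2$, no vertex of $N^+(x)$ lies in $T$ or sends an edge
to~$T$. Delete $T$, and join every remaining vertex which had an outneighbour in $T$
to all of $N^+(x)$. The resulting digraph $H'$ has no loops and satisfies the degree
condition.

Let $C$ be a cycle of $H'$ which contains a new edge $uz$. Follow $C$ from $z$ to the
tail $u'$ of the next new edge, where possibly $u'=u$. This gives a path in $H$ of
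length at most $|C|-1$. In $H$ we can go from $u'$ to $x$ in at most $r+1$ steps, and
then to $z$ in one step. Hence $g\le|C|+r+1$.
\end{proof}

Given $g\ge13$, put
\[
\eps_1:=0,\qquad \eps_i:=\frac8{4g+2-7i}\quad\text{for }2\le i\le g/2,
\qquad \phi(t):=\sum_{i=1}^t(1-\eps_i).
\]
The numbers $\eps_i$ are increasing and less than~$1$. So $\phi$ is increasing and
concave, with $\phi(0)=0$ and $\phi(t)\le t$.

\begin{lemma}\label{lem:growth}
Let $G$ be a digraph of girth $g\ge13$ with $\delta^+(G)\ge d\ge1$. Then
$|R^+_t(v)|\ge\phi(t)d$ for every vertex $v$ and every integer $0\le t\le g/2$.
\end{lemma}

\begin{proof}
Suppose not, and choose $t$ and $v$ violating the bound with $t$ minimal. Clearly
$t\ge2$. Put $m:=t-2$ and $\eps:=\eps_t$, so that
\begin{equation}\label{eq:eps}
2/\eps=g-3-7m/4.
\end{equation}
Let $F:=R^+_m(v)$ and $U:=R^+_{m+1}(v)\sm F$, and let $H$ be the subdigraph induced by
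$F\cup U$. By the minimality of $t$, there are $a,b\ge0$ with
\[
|F|=(\phi(m)+b)d,\qquad |F\cup U|=(\phi(m+1)+a)d.
\]
Fewer than $(1-\eps-a)d$ vertices have distance exactly $t$ from~$v$. In particular,
$\eps+a<1$. No vertex of $H$ sends an edge to $v$, as $t<g$. So in $H$ the vertices of
$F$ have outdegree at least $d$, and those of $U$ have outdegree at least
$(\eps+a)d$. Moreover, $|U|\le(1+a-b)d$. This implies that $b<2$ and
\begin{equation}\label{eq:U}
\frac{|U|}{(\eps+a)d}\le\frac{1+a}{\eps+a}-b\le\frac1\eps-b.
\end{equation}
Theorem~\ref{thm:nonuniform} applied to $H$ now gives
$g<2\phi(m)+2/\eps\le 2m+2/\eps$. By~\eqref{eq:eps} this forces $m>12$.

Our next aim is to find a vertex of $F$ with a large in-ball in~$H$. Put
\[
r:=\Big\lfloor\frac{m-1}2\Big\rfloor,\qquad
\theta:=\frac rm\Big(1-\frac{r+1}{2m}\Big),
\]
and note that $\theta\le3/8$ since $r\le m/2$. Let $M$ be the number of pairs
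$(u,x)\in F\times F$ with $1\le\dist_H(u,x)\le r$. Given $u\in F$, let
$\rho(u):=\min\{r,m-\dist_G(v,u)\}$. Every path of length at most $\rho(u)$ which
starts at $u$ stays inside~$F$. So the minimality of $t$ implies that
\[
M\ge d\sum_{u\in F}\phi(\rho(u))=d\sum_{i=1}^r(1-\eps_i)|R^+_{m-i}(v)|
\ge d^2\sum_{i=1}^r(1-\eps_i)\phi(m-i).
\]
By concavity, $\phi(j)\ge j\phi(m)/m$ for $0\le j\le m$. Also, both $1-\eps_i$ and
$m-i$ decrease with~$i$. Hence Chebyshev's sum inequality gives
\[
M\ge d^2\,\frac{\phi(m)}m\,\phi(r)\Big(m-\frac{r+1}2\Big)\ge\theta\phi(m)^2d^2.
\]
So there is an $x\in F$ whose in-ball of radius $r$ in $H$ contains at least
$M/|F|\ge\theta(\phi(m)-b)d$ vertices of~$F$.

Apply Lemma~\ref{lem:contract} to $H$, $x$ and $r$ to obtain $H'$. Since
$d^+_H(x)\ge d$, the vertices of $F$ and $U$ which remain in $H'$ still have
outdegree at least $d$ and $(\eps+a)d$ respectively. So
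Theorem~\ref{thm:nonuniform} and~\eqref{eq:U} yield
\begin{align*}
g-r-1&<2\big(\phi(m)+b-\theta(\phi(m)-b)\big)+2(1/\eps-b)\\
&=2(1-\theta)\phi(m)+2\theta b+2/\eps\\
&\le 2m-2r+r(r+1)/m+3/2+2/\eps.
\end{align*}
Since $r(m-1-r)\ge m(m-2)/4$, it follows that
\[
g<2m-\frac{r(m-1-r)}m+\frac52+\frac2\eps\le\frac{7m}4+3+\frac2\eps,
\]
which contradicts~\eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $g:=g(G)$. If $g\le12$, then Theorem~\ref{thm:nonuniform} gives
$n>gd/2\ge(g-6)d$. So assume that $g\ge13$. Let $i:=\lfloor(g-1)/2\rfloor$ and
$j:=\lceil(g-1)/2\rceil$. In-balls and out-balls of radius $i$ have the same average
size. So by Lemma~\ref{lem:growth} there is a vertex $v$ with
$|R_i^-(v)|\ge\phi(i)d$. The sets $R_i^-(v)$ and $R^+_j(v)$ are disjoint since
$i+j<g$. Thus
\[
n/d>\phi(i)+\phi(j)=g-1-\sum_{l=2}^i\eps_l-\sum_{l=2}^j\eps_l.
\]
The function $8/(4g+2-7x)$ is convex for $x\le(g+1)/2$, so $\eps_l$ is at most its
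integral over $[l-1/2,l+1/2]$. Hence the two sums add up to at most
\[
\frac87\ln\frac{(4g)^2}{\big(4g+2-7(i+\frac12)\big)\big(4g+2-7(j+\frac12)\big)}.
\]
The denominator equals $(g+4)^2/4$ if $g$ is odd and $(g+11)(g-3)/4$ if $g$ is even.
In both cases it is at least $g^2/4$. So the two sums add up to at most
$\frac87\ln64<5$, and $n/d>g-6$ as required.
\end{proof}

The following weighted form will be convenient.

\begin{corollary}\label{cor:weighted}
Suppose that the vertices of a digraph $H$ have positive rational weights and that
every outneighbourhood has weight at least~$1$. Then the total weight of $H$ exceeds
$g(H)-6$.
\end{corollary}

\begin{proof}
Let $q$ be a common denominator of the weights. Blow up each vertex of weight $w$
into $qw$ vertices and apply Theorem~\ref{thm:five} with $d:=q$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sum}}

Suppose that $G$ is a counterexample to Theorem~\ref{thm:main}, with vertex classes
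$A$ and~$B$. So $g(G)>2k$. We first normalise $G$, and then derive a contradiction
from three lemmas.

By blowing up all vertices of $A$ by one factor and all vertices of $B$ by another,
we may assume that $|A|=|B|=n$ and $\beta n\ge k$. Put $s:=\lceil\beta n\rceil$.
Since $\delta^+(G_B)\ge s$, Theorem~\ref{thm:five} gives $n>(k-5)s$. Hence
$25(k-5)k^{-3/2}<1$. Also, $k\ge9$ as $\beta\le1$. The function $25(k-5)k^{-3/2}$
increases up to $k=15$, decreases afterwards, and exceeds $1$ at both $k=9$ and
$k=600$. Thus $k>600$.

Let $d$ be the smallest integer with $kd+s>n$. Then $1\le d\le\lceil\alpha n\rceil$.
By deleting edges we may assume that all vertices of $A$ have outdegree exactly $s$
and all vertices of $B$ have outdegree exactly~$d$. In particular,
$\delta^+(G_A)\ge d$. We have $k(d-1)+s\le n$ and $s\ge k$. On the other hand,
$n<kd+n/(k-5)$. So
\begin{equation}\label{eq:sizes}
kd\le n<(k+2)d,\qquad s\ge25k^{-3/2}n.
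\end{equation}

\begin{fact}\label{fact:indegree}
Every vertex of $G_A$ has indegree less than $9d$.
\end{fact}

\begin{proof}
Apply Lemma~\ref{lem:contract} with $r=1$ to any vertex $x$ of $G_A$. We obtain a
digraph on $n-d^-_{G_A}(x)$ vertices with minimum outdegree at least $d$ and girth at
least $k-1$. So $n-d^-_{G_A}(x)>(k-7)d$ by Theorem~\ref{thm:five}. Now
use~\eqref{eq:sizes}.
\end{proof}

Given $y\in B$, let $P_t(y)$ be the set of all $u\in A$ with $\dist_G(y,u)\le2t-1$.
Thus $P_t(y)=\emptyset$ for $t\le0$. Put
\[
S_t(y):=P_t(y)\sm P_{t-1}(y),\qquad \Delta_t(y):=td-|P_t(y)|.
\]
We omit $y$ when it is clear from the context. Note that $\Delta_0=\Delta_1=0$, and
that every edge of $G_A$ which starts in $P_t$ ends in $P_{t+1}$.

Let $h:=\lceil k/2\rceil$. We say that an integer $t$ is \emph{slow for $y$} if
$1\le t<h$ and $\Delta_{t+1}(y)>\Delta_i(y)$ for all $0\le i\le t$. In this case
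$|P_{t+1}\sm P_i|<(t+1-i)d$ for all $0\le i\le t$. In particular,
\begin{equation}\label{eq:slow}
|S_{t+1}|<d,\qquad |P_t\sm P_{t-3}|<4d,\qquad |P_t|<(k+1)d/2.
\end{equation}
The next lemma shows that little is lost at a slow step.

\begin{lemma}\label{lem:loss}
If $t$ is slow for $y$, then $d-|S_{t+1}(y)|<32d/(k-23)$.
\end{lemma}

\begin{proof}
Write $d-|S_{t+1}|=\eps d$, where $0<\eps\le1$, and put $Z:=P_t\sm P_{t-3}$. Give
weight $2/(\eps d)$ to the vertices of $Z$ and weight $1/d$ to those of $P_{t-3}$.
So all weights are at least $1/d$. By~\eqref{eq:slow}, the total weight is less than
$(k+1)/2+8/\eps$.

Consider the subdigraph of $G_A$ induced by $P_t$. In it, the vertices of $P_{t-1}$
have outdegree at least $d$ and those of $S_t$ have outdegree at least $\eps d$.
Suppose that $u\in S_t$ has fewer than $\eps d/2$ outneighbours in~$Z$. Then $u$ has
an outneighbour $x\in P_{t-3}$. We join $u$ to all outneighbours of $x$, and note
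that these lie in $P_{t-2}$. Let $H$ be the digraph obtained by doing this for every
such~$u$. Then every outneighbourhood in $H$ has weight at least~$1$.

Each new edge starts in $S_t$ and ends in $P_{t-2}$. So on any cycle $C$ of $H$, the
two edges following a new edge are not new. Thus at most $|C|/3$ edges of $C$ are
new. Each of them corresponds to a path of length two in $G_A$, and so
$k+1\le4|C|/3$. Corollary~\ref{cor:weighted} now implies that
\[
\frac{k+1}2+\frac8\eps>\frac{3(k+1)}4-6,
\]
i.e.~$\eps<32/(k-23)$.
\end{proof}

We now show that each slow step leaves a large set of vertices of small indegree
in~$B$. If $t$ is slow for $y$, let $L_t(y)$ be the set of all vertices in
$N^+_G(P_t(y))$ which have more than $d/4$ outneighbours in $S_{t+1}(y)$. A vertex
of $N^+_G(P_{t-1})$ has no outneighbour in $S_{t+1}$, so
$L_t\subseteq N^+_G(P_t)\sm N^+_G(P_{t-1})$. Hence for fixed $y$ the sets $L_t(y)$
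are pairwise disjoint.

\begin{lemma}\label{lem:gain}
If $t$ is slow for $y$, then both of the following hold.
\begin{enumerate}
\item[{\rm (i)}] $|L_t(y)|>(k-17)s/3$.
\item[{\rm (ii)}] The vertices of $L_t(y)$ have average indegree less than $s/5$
in~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L:=L_t(y)$ and $Q:=N^+_G(P_t)$. All outneighbours of vertices in $Q$ lie in
$P_t\cup S_{t+1}$. As $|S_{t+1}|<d$, every $z\in Q$ has an outneighbour
$u(z)\in P_t$. If $z\in Q\sm L$, then $z$ has at least $3d/4$ outneighbours in~$P_t$.

To prove~(i), we define a digraph $H$ on $P_t\cup L$ by specifying the
outneighbourhood $\Gamma(x)$ of each vertex~$x$.
\begin{itemize}
\item If $u\in P_t$ has an outneighbour in $Q\sm L$, choose one such outneighbour $z$
and put $\Gamma(u):=N^+_G(z)\cap P_t$.
\item For every other $u\in P_t$, put $\Gamma(u):=N^+_G(u)$. This is a subset of $L$
of size~$s$.
\item For $z\in L$, put $\Gamma(z):=\Gamma(u(z))$.
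\end{itemize}
Give weight $4/(3d)$ to the vertices of $P_t$ and weight $1/s$ to those of~$L$. Then
each set $\Gamma(x)$ has weight at least~$1$.

An edge of $H$ inside $P_t$ or inside $L$ corresponds to a walk of length two in~$G$.
An edge from $P_t$ to $L$ corresponds to a walk of length one, and an edge from $L$
to $P_t$ to a walk of length three. A closed walk in $H$ uses equally many edges of
the last two kinds. So it gives a closed walk in $G$ which is exactly twice as long.
Hence $H$ has no loops and $g(H)\ge k+1$. By Corollary~\ref{cor:weighted}
and~\eqref{eq:slow},
\[
\frac{|L|}s>k-5-\frac{4|P_t|}{3d}>k-5-\frac{2(k+1)}3=\frac{k-17}3.
\]

For~(ii), consider any $u\in A$ which has an outneighbour in~$L$. In $G_A$, this
vertex sends more than $d/4$ edges to $S_{t+1}$. By Fact~\ref{fact:indegree}
and~\eqref{eq:slow}, fewer than $9d^2$ edges of $G_A$ end in $S_{t+1}$. So there are
fewer than $36d$ such vertices $u$, and thus $e(A,L)<36ds$. Together with~(i)
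and~\eqref{eq:sizes} this gives
\[
\frac{e(A,L)}{|L|}<\frac{108d}{k-17}\le\frac{108\sqrt k}{25(k-17)}\,s<\frac s5,
\]
where the last inequality holds as $k>600$.
\end{proof}

Our final lemma expresses the fact that out-balls and in-balls cannot meet. From now
on, all degrees, neighbourhoods and distances refer to~$G$.

\begin{lemma}\label{lem:count}
Let $i:=\lfloor k/2\rfloor$. Then
\[
\sum_{z\in B}d^-(z)\big(|P_h(z)|+|P_i(z)|+d^-(z)\big)\le n^2s.
\]
\end{lemma}

\begin{proof}
For $z\in B$, let $I(z)$ be the set of all $u\in A$ with $\dist(u,z)\le2i+1$. Since
$(2i+1)+(2h-1)=2k$, the sets $I(z)$ and $P_h(z)$ are disjoint. As
$\sum_{z\in B}d^-(z)=ns$, it follows that
\begin{equation}\label{eq:disjoint}
\sum_{z\in B}d^-(z)\big(|P_h(z)|+|I(z)|\big)\le n^2s.
\end{equation}

Now fix $u\in A$. Let $W(u)$ be the set of all $z\in B$ with $u\in I(z)$, and let
$X:=\bigcup_{z\in N^+(u)}P_i(z)$. All $s|X|$ edges which start in $X$ end in $W(u)$.
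The same is true of the edges from $A\sm X$ to $N^+(u)$. Since $|N^+(u)|=s$, we obtain
\begin{align*}
e(A,W(u))&\ge\sum_{z\in N^+(u)}\big(|X|+|N^-(z)\sm X|\big)
=\sum_{z\in N^+(u)}|X\cup N^-(z)|\\
&\ge\sum_{z\in N^+(u)}\big(|P_i(z)|+d^-(z)\big).
\end{align*}
The last inequality holds because $P_i(z)\subseteq X$, and $P_i(z)$ is disjoint from
$N^-(z)$ as $2i<g(G)$. Summing over all $u\in A$ gives
\[
\sum_{z\in B}d^-(z)|I(z)|=\sum_{u\in A}e(A,W(u))
\ge\sum_{z\in B}d^-(z)\big(|P_i(z)|+d^-(z)\big).
\]
Together with~\eqref{eq:disjoint}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $y\in B$ for which the number $J$ of slow integers is as large as possible.
(We allow $J=0$.)

Consider any $z\in B$. As $t$ increases from $1$ to $h$, the maximum of
$\Delta_0(z),\dots,\Delta_t(z)$ starts at~$0$. It only increases when we pass from a
slow integer $t$ to $t+1$, and then by at most
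$\Delta_{t+1}(z)-\Delta_t(z)=d-|S_{t+1}(z)|$. So Lemma~\ref{lem:loss} implies that
$\Delta_t(z)\le32Jd/(k-23)$ for all $t\le h$. With $i=\lfloor k/2\rfloor$, and
using~\eqref{eq:sizes} and $k>600$, we deduce that
\begin{equation}\label{eq:totalloss}
|P_h(z)|+|P_i(z)|\ge kd-\frac{64Jd}{k-23}\ge kd-\frac{67Jn}{k^2}.
\end{equation}

Next, apply Lemma~\ref{lem:gain} and the Cauchy--Schwarz inequality to each of the
$J$ disjoint sets $L_t(y)$. Since the average indegree in $B$ is $s$, this gives
\[
\sum_{z\in B}d^-(z)^2=ns^2+\sum_{z\in B}\big(d^-(z)-s\big)^2
\ge ns^2+J\cdot\frac{(k-17)s}3\cdot\Big(\frac{4s}5\Big)^2.
\]
By~\eqref{eq:sizes} we have $s^2\ge625n^2/k^3$, and so
\begin{equation}\label{eq:totalgain}
\frac1{ns}\sum_{z\in B}d^-(z)^2\ge s+\frac{400J(k-17)n}{3k^3}\ge s+\frac{129Jn}{k^2}.
\end{equation}

Finally, divide the inequality in Lemma~\ref{lem:count} by $ns$ and
substitute~\eqref{eq:totalloss} and~\eqref{eq:totalgain}. We obtain
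\[
n\ge kd+s+\frac{62Jn}{k^2}\ge kd+s,
\]
which contradicts the choice of~$d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
By symmetry we may assume that $\alpha\ge\beta$. Then
$k\alpha+\beta\ge(k+1)(\alpha+\beta)/2>1$. So if $\beta\ge25k^{-3/2}$, we can apply
Theorem~\ref{thm:main}. Otherwise $\alpha>1/(k-5)$, because for $k\ge700$ we have
\[
\frac2{k+1}-\frac1{k-5}\ge\frac{k-11}{k^2}\ge25k^{-3/2}.
\]
Suppose that some $(\alpha,\beta)$-compliant digraph $G$ has girth greater than~$2k$.
Then $G_A$ has girth at least $k+1$ and minimum outdegree greater than $|A|/(k-5)$.
This contradicts Theorem~\ref{thm:five}.
\end{proof}

\end{document}
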